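# Which sets are gradient ranges of bump functions?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A bump is a nonzero real function on $\mathbb R^n$ with compact support. We determine, in every dimension, which sets are gradient ranges of $C^1$ bumps. They are exactly the closures of the connected open neighbourhoods of $0$ that have Sierpiński's property S. For everywhere differentiable bumps, the ranges of the limiting subdifferential are exactly the closures of arbitrary connected open neighbourhoods of $0$. Both results come from a fixed point argument showing that a gradient cannot pass through a pinch of its own range. The second also needs a deformation theorem for functions with discontinuous derivative.

## 1. Introduction

For an everywhere differentiable $f:\mathbb R^n\to\mathbb R$, the limiting subdifferential is
$$\partial_Lf(x)=\{\lim \nabla f(x_k): x_k\to x\}.$$
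If $f$ is also locally Lipschitz, this set is compact, and it is connected by Malý's Darboux theorem [13]. Daniilidis, Deville and Tapia-García [4] constructed a single such $f$ for which every compact connected set with nonempty interior is a value of $\partial_Lf$. They have since removed the assumption on the interior [5]. So an individual value of $\partial_L f$ is subject to no further restriction.

We ask what the whole range can be. For $C^1$ bumps this is the problem studied by Borwein, Fabian, Kortezov and Loewen [2], whose bumps with prescribed gradient range are the building blocks of [4]:

> Which subsets of $\mathbb R^n$ have the form $\nabla f(\mathbb R^n)$ for a $C^1$ bump $f$?

### Previous results

Such a range is compact, connected and locally connected, and it contains $0$ in its interior. Sufficient conditions were given in [2], by Gaspari [7], and by Azagra, Fabian and Jiménez-Sevilla [1].

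Work on necessary conditions has concentrated on one question from [2], restated in [9, Problem 4]: is the range the closure of its interior? Positive answers were obtained for:

- $C^2$ bumps in the plane (Gaspari [7]);
- $C^{n+1}$ bumps on $\mathbb R^n$ (Rifford [14]);
- planar bumps whose gradient has modulus of continuity $o(\sqrt t)$ (Kolář and Kristensen [11]);
- all planar $C^1$ bumps (Korobkov [12]).

The best previous result is due to Hu [10] (September 2026). It gives a positive answer for all $C^1$ bumps in all dimensions, using Usher's rigidity theorems from symplectic topology. Hu also observes that the $C^2$ case follows from Hartman and Nirenberg [8].

These conditions do not characterize the ranges. For example, the union of two externally tangent closed balls, one centred at $0$, satisfies all of them. We shall see that for $n\ge2$ it is not a gradient range.

### New results

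A *domain* is a nonempty connected open set. A set has *property S* (Sierpiński [15]) if, for every $\varepsilon>0$, it is a finite union of connected sets of diameter less than $\varepsilon$. Such a set is bounded.

**Theorem A.** *Let $n\geq1$ and $K\subset\mathbb R^n$. The following are equivalent.*

1. *$K=\nabla f(\mathbb R^n)$ for some $C^1$ bump $f$.*
2. *The interior of $K$ contains $0$, is connected and has property S, and $K=\overline{\operatorname{int}K}$.*
3. *$K$ is the closure of a domain that contains $0$ and has property S.*

In particular, the answer is purely topological: the class of gradient ranges is invariant under all homeomorphisms of $\mathbb R^n$ that fix $0$.

For an everywhere differentiable bump, compactness of the support gives
$$\partial_Lf(\mathbb R^n):=\bigcup_x\partial_Lf(x)=\overline{\nabla f(\mathbb R^n)}.$$

**Theorem B.** *A set $K\subset\mathbb R^n$ equals $\partial_Lf(\mathbb R^n)$ for some everywhere differentiable bump $f$ if and only if $K$ is the closure of a domain containing $0$. Lipschitz bumps correspond to bounded domains.*

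Thus the total range is constrained, although the individual values of $\partial_Lf$ can be arbitrary continua. At the level of total ranges, the gap between differentiable and $C^1$ functions emphasized in [4] is exactly property S.

There is also a local theorem. Recall that a continuous map is *proper* if preimages of compact sets are compact.

**Theorem C.** *Let $U\subset\mathbb R^n$ be a domain, $V\subset\mathbb R^n$ open, and $f\in C^1(U)$. If $\nabla f$ is a proper map from $U$ to $V$, then the interior of $\nabla f(U)$ is connected and is dense in $\nabla f(U)$.*

To my knowledge, the following are new: the necessity of connected interior and of property S in Theorem A, the necessity in Theorem B, and the connectedness in Theorem C. The equality $K=\overline{\operatorname{int}K}$ in Theorem A is Hu's theorem, and the density in Theorem C is a local form of it. Our proof of these is independent of [10], and its only topological input is Brouwer's fixed point theorem. The sufficiency statements are essentially known (see [1, 7] and the gluing construction in [4]). We include short proofs.

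### Method and notation

Write
$$f_p(y)=f(y)-p\cdot y.$$
If $q$ lies outside the closure of the gradient range, then $f_q$ has no critical points and can be pushed down by a deformation. Every slope $p$ outside the *interior* of that closure is a limit of such slopes $q$. By composing finitely many deformations with bounded overlap, we lower $f_p$ by a fixed amount for all these $p$, continuously in $p$. We then set up a fixed point equation for $p$ whose solutions follow the gradient along a given path, and at which no such lowering is possible. The solutions therefore lie in the interior.

A fine net of omitted slopes is also used in [10]. Our argument was suggested by the invertibility of the Legendre transform in microlocal sheaf theory, but it uses none of that theory.

We write $B(x,r)$ for an open ball and $N_r(A)=\bigcup_{a\in A}B(a,r)$. We set $\operatorname{dist}(x,\emptyset)=\infty$. "Differentiable" means Fréchet differentiable at every point.

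## 2. A descent lemma

**Lemma 2.1.** *Let $G\subset\mathbb R^n$ be open, $g:G\to\mathbb R$ differentiable, and $0\le\phi\in C_c^\infty(G)$. Suppose that*
$$|\nabla g|\ge|\nabla\phi|+\kappa\quad\text{on }G$$
*for some $\kappa>0$. For every compact $X\subset G$ and every $\varepsilon>0$, there is a continuous $\Phi:X\times[0,1]\to G$ such that $\Phi(y,0)=y$ and, for all $y\in X$ and $t\in[0,1]$,*
$$
\begin{aligned}
g(\Phi(y,t))&\le g(y)+\varepsilon,\\
(g-\phi)(\Phi(y,t))&\le(g-\phi)(y)+\varepsilon,\\
g(\Phi(y,1))&\le(g-\phi)(y)+\varepsilon.
\end{aligned}\tag{2.1}
$$

Theorems A and C need only the case $g\in C^1$, which we prove now. The general case is proved in Section 6.

*Proof for $g\in C^1$.* The continuous field $-\nabla g$ has strictly negative inner product with both $\nabla g$ and $\nabla(g-\phi)$. Approximate it by a smooth field on a compact neighbourhood of $\operatorname{supp}\phi$, and multiply by a cutoff function and a large constant. This gives a smooth compactly supported field $v$ on $G$ with
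$$v\cdot\nabla g\le0\ \text{ and }\ v\cdot\nabla(g-\phi)\le0\ \text{ on }G,\qquad v\cdot\nabla g\le-1\ \text{ on }\operatorname{supp}\phi .$$
Let $\Phi(\cdot,t)$ be its flow at time $t\max\phi$. The first two inequalities hold with $\varepsilon=0$.

If the path $\Phi(y,\cdot)$ stays in $\operatorname{supp}\phi$, then $g$ decreases along it by at least $\max\phi\ge\phi(y)$. Otherwise it passes through a point $z$ with $\phi(z)=0$, and
$$g(\Phi(y,1))\le g(z)=(g-\phi)(z)\le(g-\phi)(y).$$
The third inequality follows in both cases. ∎

## 3. The avoidance theorem

All our necessary conditions follow from the next result.

**Theorem 3.1.** *Let $\Omega\subset\mathbb R^n$ be open, $f:\Omega\to\mathbb R$ differentiable, and $K=\overline{\nabla f(\Omega)}$. Let $Z\subset\mathbb R^n$ be a closed set disjoint from $\operatorname{int}K$. Suppose there are a compact $C\subset\Omega$ and a number $c>0$ such that*
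$$\operatorname{dist}(\nabla f(y),Z)\ge c\qquad\text{for all }y\in\Omega\setminus C.\tag{3.1}$$
*Let $\gamma:[0,1]\to\Omega$ be continuous and let $\eta>0$. Then there is a compact connected set $\Sigma\subset\mathbb R^n\setminus Z$ that meets both $B(\nabla f(\gamma(0)),\eta)$ and $B(\nabla f(\gamma(1)),\eta)$.*

*If $f\in C^1(\Omega)$, one can also require $\Sigma\subset N_\eta\big(\nabla f(\gamma([0,1]))\big)$.*

We use Browder's parametric form of Brouwer's theorem [3], and recall its short proof (see also [16]).

**Lemma 3.2.** *Let $P\subset\mathbb R^n$ be a closed ball and $T:[0,1]\times P\to P$ continuous. Then $F=\{(s,p):T(s,p)=p\}$ has a connected component that meets both $\{0\}\times P$ and $\{1\}\times P$.*

*Proof.* Suppose not. Since $F$ is compact, it then splits into disjoint compact sets $F_0$ and $F_1$ with $F\cap(\{i\}\times P)\subset F_i$. Choose a continuous $b:[0,1]\times P\to[0,1]$ equal to $1$ on $F_0$ and to $0$ on $F_1$. By Brouwer's theorem, the map $(b,T)$ has a fixed point $(s,p)$, and this point lies in $F$. If it lies in $F_i$, then $s=1-i$, so it also lies in $F_{1-i}$. This is a contradiction. ∎

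*Proof of Theorem 3.1.* Put $X_0=\gamma([0,1])$, and enlarge $C$ so that $X_0\subset C$. Multiplying a cutoff function by a small constant, we obtain $\tau>0$ and $0\le\phi\in C_c^\infty(\Omega)$ with
$$\phi=\tau\ \text{ near }C,\qquad|\nabla\phi|\le c/4.$$
Fix a bounded open set $G$ with $\operatorname{supp}\phi\subset G$ and $\overline G\subset\Omega$. Let $d=\operatorname{diam}G$.

**Step 1: simultaneous descent.** *For every compact $Z_0\subset Z$ and every $\varepsilon>0$, there is a continuous $\Psi:X_0\times\mathbb R^n\to G$ such that*
$$f_p(\Psi(x,p))-f_p(x)\le\varepsilon-\tau\mathbf 1_{Z_0}(p)\qquad\text{for all }x\in X_0,\ p\in\mathbb R^n.\tag{3.2}$$
Note that $\tau$ does not depend on $Z_0$ or $\varepsilon$.

Choose $0<\delta\le c/2$ so small that $e:=\delta(1+3d)$ satisfies $5^ne\le\varepsilon$. Let $z_1,\dots,z_m$ be a maximal family of points of $Z_0$ at mutual distances at least $\delta$. The balls $B(z_i,\delta)$ cover $Z_0$. The balls $B(z_i,\delta/2)$ are disjoint, so by comparing volumes each point lies in at most $5^n$ of the balls $B(z_i,2\delta)$. Choose continuous functions $\chi_i:\mathbb R^n\to[0,1]$ equal to $1$ on $B(z_i,\delta)$ and to $0$ outside $B(z_i,2\delta)$.

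Since $z_i\notin\operatorname{int}K$, there is $q_i\notin K$ with $|q_i-z_i|<\delta$. On $C$ we have $\nabla\phi=0$ and $|\nabla f-q_i|\ge\operatorname{dist}(q_i,K)>0$. Outside $C$, condition (3.1) gives
$$|\nabla f-q_i|\ge c/2\ge|\nabla\phi|+c/4.$$
So Lemma 2.1 applies to $g=f_{q_i}$. Apply it successively for $i=1,\dots,m$, with error $\delta$, to obtain maps and compact sets
$$\Phi_i:X_{i-1}\times[0,1]\to G,\qquad X_i:=\Phi_i(X_{i-1}\times[0,1]).$$
For $x\in X_0$ and $p\in\mathbb R^n$ define
$$y_0=x,\qquad y_i=\Phi_i(y_{i-1},\chi_i(p)),\qquad\Psi(x,p)=y_m.$$
The map $\Psi$ is continuous.

Fix $p$. If $\chi_i(p)=0$, then $y_i=y_{i-1}$. There are at most $5^n$ other indices, and each satisfies $|p-q_i|<3\delta$. For such an index, the increments of $f_p$ and $f_{q_i}$ between two points of $G$ differ by at most $3\delta d$. Hence (2.1) gives
$$
\begin{aligned}
f_p(y_i)&\le f_p(y_{i-1})+e,\\
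(f_p-\phi)(y_i)&\le(f_p-\phi)(y_{i-1})+e,\\
f_p(y_i)&\le(f_p-\phi)(y_{i-1})+e\qquad\text{if }\chi_i(p)=1.
\end{aligned}
$$
Summing the first inequality proves (3.2) for $p\notin Z_0$.

If $p\in Z_0$, choose $j$ with $\chi_j(p)=1$. Use the second inequality for $i<j$, the third for $i=j$, and the first for $i>j$. This gives
$$f_p(y_m)\le(f_p-\phi)(x)+5^ne\le f_p(x)-\tau+\varepsilon,$$
which completes Step 1.

**Step 2: a fixed point equation.** If $f\in C^1$, let $J=[0,1]$. Otherwise let $J=\{0,1\}$. Choose a continuous $a:[0,1]\to\mathbb R^n$ with $a(s)=\nabla f(\gamma(s))$ for $s\in J$, and put
$$R_s(y)=f(y)-f(\gamma(s))-a(s)\cdot(y-\gamma(s)).$$
This function is continuous on $[0,1]\times\overline G$. Let $M$ bound its absolute value. There is $r>0$ such that, whenever $y\in G$ and $|y-\gamma(s)|<r$,
$$R_s(y)\ge-\frac\tau4\quad(s\in[0,1]),\qquad R_s(y)\ge-\frac\eta2|y-\gamma(s)|\quad(s\in J).\tag{3.3}$$
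The first bound follows from uniform continuity. The second follows from differentiability at the two endpoints or, in the $C^1$ case, from uniform continuity of $\nabla f$ near $X_0$.

Now choose, in this order:

- $\Lambda>0$ with $\Lambda r^2>M+1$;
- the closed ball $P$ with centre $0$ and radius $\max|a|+\Lambda d$;
- $0<\varepsilon<\min\{1,\ \tau/2,\ \eta^2/(2\Lambda)\}$;
- the map $\Psi$ of Step 1 for this $\varepsilon$ and for $Z_0=Z\cap P$.

Define the continuous map $T:[0,1]\times P\to P$ by
$$T(s,p)=a(s)+\Lambda\big(\gamma(s)-\Psi(\gamma(s),p)\big).$$

**Step 3: location of the fixed points.** Suppose $T(s,p)=p$. Write $x=\gamma(s)$ and $y=\Psi(x,p)$. Then $p=a(s)+\Lambda(x-y)$, so (3.2) becomes
$$R_s(y)+\Lambda|y-x|^2=f_p(y)-f_p(x)\le\varepsilon-\tau\mathbf 1_Z(p).\tag{3.4}$$
In particular $\Lambda|y-x|^2\le M+1$. Thus $|y-x|<r$, and (3.3) applies.

The left side of (3.4) is at least $-\tau/4$, whereas $\varepsilon-\tau<-\tau/2$. Therefore $p\notin Z$.

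Suppose also that $s\in J$, and put $\ell=|p-a(s)|=\Lambda|y-x|$. Multiplying (3.4) by $\Lambda$ and using (3.3), we get
$$\ell^2-\frac\eta2\,\ell\le\Lambda\varepsilon<\frac{\eta^2}2.$$
Hence $\ell<\eta$, that is, $|p-\nabla f(\gamma(s))|<\eta$.

Finally, take the component of the fixed point set given by Lemma 3.2, and let $\Sigma$ be its projection to $P$. By Step 3, $\Sigma$ has all the required properties. ∎

## 4. The necessary conditions

### Necessity in Theorem B

Let $f$ be a differentiable bump. Put
$$K=\overline{\nabla f(\mathbb R^n)},\qquad W=\operatorname{int}K,\qquad Z=\mathbb R^n\setminus W.$$

First, $0\in W$. To see this, we may assume that $f$ takes a negative value, replacing $f$ by $-f$ if necessary. Let $Q$ be a closed ball containing $\operatorname{supp}f$ in its interior. For all small $p$, the minimum of $f_p$ on $Q$ is attained at an interior point, and $\nabla f=p$ there.

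Since $\nabla f=0$ outside $\operatorname{supp}f$, Theorem 3.1 applies with $\Omega=\mathbb R^n$ and $C=\operatorname{supp}f$. The sets $\Sigma$ that it produces lie in $W$. Taking $\gamma$ constant and $\eta$ arbitrarily small shows that every value of $\nabla f$ lies in $\overline W$. Thus $K=\overline W$.

Let $W_0$ and $W_1$ be components of $W$. Each $W_i$ is a nonempty open subset of $K$, so it contains a value $\nabla f(x_i)$. Choose $\eta$ with $B(\nabla f(x_i),\eta)\subset W_i$ for $i=0,1$. Apply Theorem 3.1 to the segment from $x_0$ to $x_1$. We obtain a connected subset of $W$ that meets both $W_0$ and $W_1$. Hence $W_0=W_1$, and $W$ is a domain. ∎

### Theorem A, (1) ⇒ (2)

Keep the same notation and assume $f\in C^1$. Then $\nabla f(\mathbb R^n)=\nabla f(Q)$ is compact, so it equals $K$. It remains to show that $W$ has property S.

Given $\varepsilon>0$, cover $Q$ by finitely many balls $B_i$ with $\operatorname{diam}\nabla f(B_i)<\varepsilon$. Put
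$$A_i=W\cap\nabla f(B_i),\qquad O_i=W\cap N_\varepsilon(\nabla f(B_i)).$$
The sets $A_i$ cover $W$. Each $O_i$ is open, contains $A_i$, and has diameter less than $3\varepsilon$.

Let $p_0,p_1\in A_i$. Choose $\eta<\varepsilon$ so small that $B(p_0,\eta)$ and $B(p_1,\eta)$ lie in $O_i$. Apply the $C^1$ case of Theorem 3.1 to a segment in $B_i$ joining preimages of $p_0$ and $p_1$. The resulting connected set lies in $O_i$ and meets both balls. So $p_0$ and $p_1$ lie in the same component of $O_i$.

Thus each nonempty $A_i$ lies in a single component of $O_i$. These finitely many components have diameter less than $3\varepsilon$, and their union is $W$. ∎

### Proof of Theorem C

Let $R=\nabla f(U)$ and $W=\operatorname{int}R$. By properness, $R$ is relatively closed in $V$, so $W=V\cap\operatorname{int}\overline R$.

Let $\gamma$ be a path in $U$, and put $\Gamma=\nabla f(\gamma([0,1]))$. For every $\eta$ so small that $\overline{N_{2\eta}(\Gamma)}\subset V$, Theorem 3.1 applies with $\Omega=U$ and
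$$Z=\overline{N_\eta(\Gamma)}\setminus W,\qquad C=(\nabla f)^{-1}\big(\overline{N_{2\eta}(\Gamma)}\big),\qquad c=\eta.$$
It gives $\Sigma\subset N_\eta(\Gamma)\setminus Z\subset W$. Constant paths show that $R\subset\overline W$. Paths joining preimages of two points of $W$ show, as above, that $W$ is connected. ∎

Theorem C gives a $C^1$ counterpart of the boundary principle of Hartman and Nirenberg [8]. Compare [10, Theorem 1.2] for functions defined on all of $\mathbb R^n$.

**Corollary 4.1.** *Let $D\subset\mathbb R^n$ be bounded and open, and let $f\in C^1(D)$ have a gradient that extends continuously to $\overline D$. Then*
$$\nabla f(D)\subset\overline{\operatorname{int}\nabla f(D)}\ \cup\ \nabla f(\partial D).$$
*In particular, if $\nabla f(D)$ has empty interior, every value of $\nabla f$ is attained on $\partial D$.*

*Proof.* Let $V=\mathbb R^n\setminus\nabla f(\partial D)$. The gradient is a proper map from $D\cap(\nabla f)^{-1}(V)$ to $V$. Its restriction to each component of this open set is therefore proper. Apply Theorem C to each component. ∎

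## 5. The constructions

**Lemma 5.1.** *Let $O\subset\mathbb R^n$ be a domain, let $a,b\in O$, and let $B$ be an open ball. There is $u\in C_c^\infty(B)$ such that $a+\nabla u$ takes all its values in $O$ and equals $b$ on some open ball contained in $B$.*

*Proof.* Fix $\chi\in C_c^\infty(B(0,1))$ equal to $1$ near $0$, and let $L=\max(|\chi|+|\nabla\chi|)$. Along a path in $O$, choose points $a=a_0,\dots,a_m=b$ with
$$L|a_{i+1}-a_i|<\operatorname{dist}(a_i,\mathbb R^n\setminus O).$$
Start with $u_0=0$. If $a+\nabla u_i=a_i$ on a ball $B(x_i,r_i)\subset B$, put
$$u_{i+1}(x)=u_i(x)+\chi\Big(\frac{x-x_i}{r_i}\Big)\,(a_{i+1}-a_i)\cdot(x-x_i).$$
The added term is supported in $B(x_i,r_i)$, and its gradient has norm at most $L|a_{i+1}-a_i|$. So $a+\nabla u_{i+1}$ takes its values in $O$, and it equals $a_{i+1}$ near $x_i$. Take $u=u_m$. ∎

### Completion of the proof of Theorem A

The implication (2) ⇒ (3) is trivial. To prove (3) ⇒ (1), let $W\ni0$ be a domain with property S.

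For each $k\ge1$, there is a finite cover $\mathcal F_k$ of $W$ by subdomains of diameter less than $2^{-k}$. Indeed, a connected set $A\subset W$ can be enlarged to the component of $W\cap N_\delta(A)$ containing it, with $\delta$ small. Let $\mathcal F_0=\{W\}$. Mark a point $a_O\in O$ for each member $O$ of each cover, choosing the point $0$ at level $0$. Assign to each $O\in\mathcal F_{k+1}$ a parent $O'\in\mathcal F_k$ with $a_O\in O'$.

We construct $f_k\in C_c^\infty(B(0,1))$ with two properties:

- $\nabla f_k(\mathbb R^n)\subset W$;
- for each $O\in\mathcal F_k$, we have $\nabla f_k=a_O$ on some open ball in $B(0,1)$.

Start with $f_0=0$. Given $f_k$, choose pairwise disjoint balls $B_O\subset B(0,1)$, for $O\in\mathcal F_{k+1}$, such that $\nabla f_k=a_{O'}$ on $B_O$. On each $B_O$, add the function given by Lemma 5.1 for the domain $O'$ and the points $a_{O'}$ and $a_O$. The resulting $f_{k+1}$ has both properties, and
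$$\|\nabla f_{k+1}-\nabla f_k\|_\infty\le2^{-k}\qquad(k\ge1).$$

Hence $f_k$ converges in $C^1$ to a compactly supported function $f$ with $\nabla f(\mathbb R^n)\subset\overline W$. Each point of $W$ is within $2^{-k}$ of some $a_O$ with $O\in\mathcal F_k$, and therefore within $3\cdot2^{-k}$ of $\nabla f(\mathbb R^n)$. This range is compact, so it equals $\overline W$. In particular $f\ne0$. ∎

### Sufficiency in Theorem B

Let $W\ni0$ be a domain, and let $(b_j)_{j\geq1}$ be a dense sequence in $W$. By Lemma 5.1 there are $u_j\in C_c^\infty(B(0,1))$ with $b_j\in\nabla u_j(\mathbb R^n)\subset W$. Choose $0<r_j\le2^{-j-2}$ with $r_j\|u_j\|_\infty\le4^{-j}$. Following [4], set
$$f(x)=\sum_{j\ge1}r_j\,u_j\Big(\frac{x-2^{-j}e_1}{r_j}\Big).\tag{5.1}$$
The supports of the terms are disjoint and accumulate only at $0$, so $f$ is smooth away from $0$. Also $|f(x)|\le2|x|^2$, so $f$ is differentiable at $0$ with $\nabla f(0)=0$.

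Thus $f$ is a differentiable bump with $\{b_j\}\subset\nabla f(\mathbb R^n)\subset W$, and $\partial_Lf(\mathbb R^n)=\overline W$. The last assertion of Theorem B holds because a differentiable function on $\mathbb R^n$ is Lipschitz exactly when its gradient is bounded. ∎

## 6. Descent without continuity of the derivative

It remains to prove Lemma 2.1 for merely differentiable $g$. The flow construction of Section 2 is unavailable. By (5.1), for instance, the gradients in every neighbourhood of a point can surround the origin while staying bounded away from it. Instead we prove, by induction on $k$, that strict sublevel sets are locally $k$-connected at their boundary points.

Call a function $h$ on an open set $\Omega\subset\mathbb R^n$ *noncritical* if it is differentiable and $\inf_\Omega|\nabla h|>0$. Sets such as $\{h<0\}$ are subsets of $\Omega$. All maps below are continuous. We write $D^k$ for the closed $k$-disc and $S^{k-1}$ for its boundary, with $S^{-1}=\emptyset$.

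**Proposition 6.1.** *The following two statements hold for every $k\ge0$ and every open $\Omega\subset\mathbb R^n$.*

**$(L_k)$** *Let $h$ be noncritical on $\Omega$, let $x\in\Omega$, and let $\rho>0$. There is $r>0$ such that every map $S^{k-1}\to B(x,r)\cap\{h<h(x)\}$ extends to a map $D^k\to B(x,\rho)\cap\{h<h(x)\}$.*

**$(G_k)$** *Let $0\le\theta\in C_c^\infty(\Omega)$, and suppose that $h^t:=h+t\theta$ is noncritical on $\Omega$ for each $t\in[0,1]$. Let $Y$ be a compact polyhedron of dimension at most $k$, and let $Y_0$ be a subpolyhedron. Let $u:Y\to\{h<0\}$ satisfy $u(Y_0)\subset\{h+\theta<0\}$. Then for every $\varepsilon>0$, the map $u$ is homotopic relative to $Y_0$, within $\{h<\varepsilon\}$, to a map into $\{h+\theta<0\}$.*

*Proof.* Statement $(L_0)$ says that $x$ is not a local minimum, which holds because $\nabla h(x)\ne0$. The two implications below complete the induction.

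**$(L_0),\dots,(L_k)$ imply $(G_k)$.** We use the classical approximation argument for uniformly locally connected sets (compare [6]).

Let $I$ be the set of $t\in[0,1]$ such that $u$ is homotopic relative to $Y_0$, within $\{h<\varepsilon\}$, to a map into $\{h^t<0\}$. Then $0\in I$, and $I$ is relatively open because $Y$ is compact. It suffices to show that $I$ is closed.

Let $t_i\in I$ converge to $t$, with corresponding maps $u_i:Y\to\{h^{t_i}<0\}$. Put
$$U=\{h^t<0\},\qquad E=\{h^t=0\}\cap\operatorname{supp}\theta.$$
The set $E$ is compact. Any $z\in u_i(Y)\setminus U$ satisfies $h^{t_i}(z)<0\le h^t(z)$. It therefore lies in $\operatorname{supp}\theta$ and satisfies $0\le h^t(z)\le|t-t_i|\max\theta$. By compactness, for every $\delta>0$,
$$u_i(Y)\subset U\cup N_\delta(E)\qquad\text{for all large }i.\tag{6.1}$$
If $E$ is empty, this already gives $t\in I$. Assume it is not.

Since $h\le0$ on $E$, there is $\rho_k>0$ with $N_{\rho_k}(E)\subset\{h<\varepsilon\}$. For $j=k,k-1,\dots,0$, choose $0<\rho_{j-1}\le\rho_j/5$ such that:

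$(*)$ for every $z\in E$, every map $S^{j-1}\to U\cap B(z,5\rho_{j-1})$ extends to a map $D^j\to U\cap B(z,\rho_j)$.

To make this choice, apply $(L_j)$ to $h^t$ at each $x\in E$ with outer radius $\rho_j/2$. This gives an inner radius $r_x\le\rho_j/2$. Cover $E$ by finitely many balls $B(x,r_x/2)$, and take $5\rho_{j-1}$ smaller than all their radii.

Put $\delta=\rho_{-1}$, and let $v=u_i$ satisfy (6.1). Triangulate $(Y,Y_0)$ so finely that $v$ maps each closed simplex to a set of diameter less than $\delta$. Call a simplex $\sigma$ *good* if $v(\sigma)\subset U$, and *bad* otherwise. Faces of good simplices are good. The simplices of $Y_0$ are good because $h^t\le h+\theta$. For each bad $\sigma$, choose $z_\sigma\in E$ with $v(\sigma)\subset B(z_\sigma,2\delta)$.

We define $w:Y\to U$. On good simplices let $w=v$. On bad simplices proceed by induction on the dimension, maintaining
$$w(\sigma)\subset U\cap B(z_\sigma,\rho_{\dim\sigma}).$$
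Let $\sigma$ be a bad $j$-simplex. Its good faces are mapped into $B(z_\sigma,2\delta)$. A bad proper face $\sigma'$ satisfies $|z_\sigma-z_{\sigma'}|<4\delta$, so it is mapped into $B(z_\sigma,\rho_{j-1}+4\delta)$. Hence $w(\partial\sigma)\subset U\cap B(z_\sigma,5\rho_{j-1})$, and $(*)$ extends $w$ over $\sigma$.

The linear homotopy from $v$ to $w$ is stationary on good simplices. On a bad simplex $\sigma$ it stays in $B(z_\sigma,\rho_k)\subset\{h<\varepsilon\}$. Thus $t\in I$, which proves $(G_k)$.

**$(G_k)$ implies $(L_{k+1})$.** We may assume $x=0$ and $h(0)=0$. Let $\kappa=\inf|\nabla h|$ and $b=\nabla h(0)$. By differentiability at $0$, there is $r>0$ such that $B:=B(0,4r)\subset\Omega\cap B(0,\rho)$ and
$$|h(z)-b\cdot z|\le\kappa r/2\qquad(z\in B).$$
The convex set $H=\{z\in B:b\cdot z<-\kappa r/2\}$ then satisfies
$$B\cap\{h<-\kappa r\}\subset H\subset B\cap\{h<0\}.\tag{6.2}$$
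Choose $\theta\in C_c^\infty(B)$ with
$$0\le\theta\le\kappa r,\qquad\theta=\kappa r\ \text{ on }B(0,r),\qquad|\nabla\theta|\le\kappa/2.$$

Let $u:S^k\to B(0,r)\cap\{h<0\}$, and choose $\varepsilon>0$ with $h\circ u<-\varepsilon$. On $B$ define
$$\tilde h=h+\varepsilon+\kappa r-\theta.$$
Then $\tilde h\circ u<0$, and $|\nabla(\tilde h+t\theta)|\ge\kappa/2$ for $t\in[0,1]$. Apply $(G_k)$ to $\tilde h$ on $B$, with $Y=S^k$ and $Y_0=\emptyset$. It shows that $u$ is homotopic, within
$$\{\tilde h<\varepsilon\}\subset B\cap\{h<0\},$$
to a map into
$$\{\tilde h+\theta<0\}\subset B\cap\{h<-\kappa r\}.$$
By (6.2), this last map can be contracted in the convex set $H\subset B\cap\{h<0\}$. So $u$ extends to a map $D^{k+1}\to B\cap\{h<0\}$, which proves $(L_{k+1})$. ∎

*Proof of Lemma 2.1 in general.* Enlarge $X$ to a compact polyhedron in $G$. For $y\in X$ and $z\in G$, put
$$\beta_y(z)=g(z)-g(y)+\phi(y),\qquad\alpha_y(z)=\beta_y(z)-\min\{\phi(y),\phi(z)\}.$$
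Then $\alpha_y(y)=0$, and the three inequalities (2.1) are together equivalent to
$$\alpha_y(\Phi(y,t))\le\varepsilon,\qquad\beta_y(\Phi(y,1))\le\varepsilon.$$

Let $\delta=\varepsilon/(3n+3)$. Triangulate $X$ so finely that
$$|g(y)-g(y')|+|\phi(y)-\phi(y')|<\delta/2$$
whenever $y$ and $y'$ lie in the same simplex. For each simplex $\sigma$, choose a point $y_\sigma\in\sigma$ and a smooth function $m_\sigma$ on $[0,\infty)$ with
$$m_\sigma(0)=0,\qquad0\le m_\sigma'\le1,\qquad|m_\sigma(s)-\min\{\phi(y_\sigma),s\}|<\delta/2\quad(s\ge0).$$
Put $\theta_\sigma=m_\sigma\circ\phi$ and $h_\sigma=\beta_{y_\sigma}-\theta_\sigma$. Then $0\le\theta_\sigma\in C_c^\infty(G)$, and for all $y\in\sigma$,
$$|h_\sigma-\alpha_y|<\delta,\qquad|h_\sigma+\theta_\sigma-\beta_y|<\delta\qquad\text{on }G.\tag{6.3}$$
Moreover, for $t\in[0,1]$,
$$|\nabla(h_\sigma+t\theta_\sigma)|\ge|\nabla g|-|\nabla\phi|\ge\kappa.$$

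Set $\Phi(y,0)=y$. We extend $\Phi$ over the skeleta of $X$ so that, for $y$ in the $j$-skeleton,
$$\alpha_y(\Phi(y,t))\le3(j+1)\delta,\qquad\beta_y(\Phi(y,1))\le3(j+1)\delta.\tag{6.4}$$

Let $\sigma$ be a $j$-simplex, and suppose this has been done for the $(j-1)$-skeleton. Then $\Phi$ is already defined on
$$Y=(\sigma\times\{0\})\cup(\partial\sigma\times[0,1]),$$
which is a $j$-disc with boundary $Y_0=\partial\sigma\times\{1\}$. Put $h=h_\sigma-(3j+1)\delta$. By (6.3) and the induction hypothesis,
$$\Phi(Y)\subset\{h<0\},\qquad\Phi(Y_0)\subset\{h+\theta_\sigma<0\}.$$
By $(G_j)$, the map $\Phi|_Y$ is homotopic relative to $Y_0$, within $\{h<\delta\}$, to a map into $\{h+\theta_\sigma<0\}$.

The discs $Y$ and $\sigma\times\{1\}$ are the two hemispheres of the boundary of the $(j+1)$-disc $\sigma\times[0,1]$. The homotopy therefore gives an extension of $\Phi$ to $\sigma\times[0,1]$ that takes its values in $\{h<\delta\}$ and maps $\sigma\times\{1\}$ into $\{h+\theta_\sigma<0\}$. By (6.3), this extension satisfies (6.4).

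At $j=n$ we obtain the lemma. This also completes the proofs of Theorem 3.1 and Theorem B. ∎

## 7. Examples

**A pinched set.** For $n\ge2$, the union of two externally tangent closed balls has disconnected interior. By Section 4, it is not the closure of the gradient range of any differentiable bump.

**Property S does not follow from the other conditions.** From the square $[-2,2]^2$ remove the open discs
$$B\Big(\big(2^{-k},(j-\tfrac12)4^{-k}\big),\ \tfrac12\,4^{-k}\Big),\qquad k\ge1,\quad1\le j\le4^k,$$
and call the remaining compact set $K$. For each $k$, these discs form a chain of tangent discs along the segment $\{2^{-k}\}\times[0,1]$.

The interior of $K$ is connected and dense in $K$. The set $K$ is also locally connected: a segment between two of its points can be rerouted along the boundary circles, increasing its length by a factor of at most $\pi/2$.

Now choose an interior point at height $1/2$ between each two consecutive chains. A connected subset of $\operatorname{int}K$ containing two of these points has diameter at least $1/2$. So $\operatorname{int}K$ fails property S.

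Translate $K$ so that $0$ is an interior point. By Theorems A and B, it is then the range of the limiting subdifferential of a differentiable Lipschitz bump, but it is not the gradient range of any $C^1$ bump.

**Theorem B fails for the Clarke subdifferential.** Let $n\ge3$, and let $A$ be a circle of radius $1$ through $0$. Take a dense sequence $(b_j)$ in $A$. In (5.1), use the functions $u_j$ given by Lemma 5.1 for the domain $N_{1/(j+1)}(A)$ and the points $0$ and $b_j$.

The resulting differentiable Lipschitz bump is smooth away from $0$, its gradient lies in $N_{1/2}(A)$, and $\partial_Lf(0)=A$. Its Clarke subdifferential at $0$ is the flat disc $\operatorname{conv}A$. Near the centre of this disc, the total Clarke range is two-dimensional. It is therefore not the closure of its interior.
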